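\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\title{\bfseries Vertex Degrees, Subtree Counts, and the Minimum Mean Subtree Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a connected graph $G$ of order $n$ and minimum degree $\delta\ge3$, put
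$\Lambda(G)=\sum_v d(v)^{-1}\exp(-\sum_{u\sim v}1/d(u))$. We prove that the mean
subtree order of $G$ is $n-(1+O(1/\delta))\Lambda(G)$, and that the proportion
of subtrees that are spanning is $\exp(-(1+O(1/\delta))\Lambda(G))$. The
constants are absolute, and no density, regularity, or expansion is assumed.
In particular, the number of vertices missed by a random subtree has a Poisson
limit whenever $\delta\to\infty$ and $\Lambda(G)$ converges. We also solve the
minimization problem for every fixed $\delta\ge3$ and all large $n$: the
complete split graph is the unique minimizer of the mean subtree order. The
proofs cut a subtree at an edge in order to compare its missing vertices with
its leaves, and then estimate the leaves by the transfer current theorem.
\end{abstract}

\section{Introduction}

Let $G$ be a finite connected simple graph of order $n$, and let $s_k(G)$ count
the subgraphs of $G$, induced or not, that are trees on $k$ vertices. These
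subgraphs are the \emph{subtrees} of $G$. We are concerned with
\[
 N(G)=\sum_{k=1}^n s_k(G),\qquad
 \mu(G)=\frac{\sum_{k=1}^n k\,s_k(G)}{N(G)},\qquad
 p(G)=\frac{s_n(G)}{N(G)},
\]
that is, with the number of subtrees, their mean order, and the probability
that a random subtree is spanning.

Jamison \cite{Jam} introduced the mean subtree order for trees, and Chin,
Gordon, MacPhee, and Vincent \cite{CGMV} began the study of $\mu$ and $p$ for
general graphs. The two extreme values of $\mu$ are now known. Cambie, Jooken,
and Wagner \cite{CJW} proved that the path is the minimizer. Chen, Jin, Li,
and Ma \cite{CJLM} proved that $s_k(G)/s_k(K_n)$ is nonincreasing in $k$, and
hence that $K_n$ is the maximizer. The latter result also appears in the
revised version of \cite{CJW}.

Much less is known about how these parameters depend on the graph between the
two extremes. Motivated by conjectures in \cite{CGMV} on the role of the edge
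density, Wagner \cite{Wag} showed that $p(G)$ is bounded away from zero when
the minimum degree is linear in $n$, and he found its limit for binomial random
graphs. Wagner and Wang \cite{WW} obtained a Poisson law for the number of
missing vertices, again for linear minimum degree.

Our main result evaluates these parameters for every graph of large minimum
degree, however sparse or irregular. Write $d(v)$ for the degree of $v$, and set
\begin{equation}\label{eq:Lambda}
 \beta(v)=\sum_{u\sim v}\frac1{d(u)},\qquad
 \Lambda(G)=\sum_{v\in V(G)}\frac{e^{-\beta(v)}}{d(v)}.
\end{equation}
If $G$ has minimum degree $\delta\ge3$, then each of the three quantities
\begin{equation}\label{eq:intro-main}
 n-\mu(G),\qquad \log\frac1{p(G)},\qquad \frac{s_{n-1}(G)}{s_n(G)}
 \qquad\text{equals}\qquad \bigl(1+O(1/\delta)\bigr)\Lambda(G).
\end{equation}
The implied constant is absolute, so $n$ may be arbitrarily large compared with
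$\delta$. The relative error $1/\delta$ in the formula for the mean is best
possible. Thus cuts, cycles, and all other global features of $G$ affect these
quantities only in the error term. For example, every connected $d$-regular
graph satisfies $\mu(G)=n-n/(ed)+O(n/d^2)$.

Our second result is exact and includes small minimum degree. Degree conditions
have a long history in this subject. Vince and Wang \cite{VW} proved Jamison's
conjecture that $\mu\ge n/2$ for trees with no vertex of degree two, and Chen
and Ma \cite{CM} recently proved Vince's conjecture on the mean order of
connected induced subgraphs when $\delta\ge3$. We show that every connected
graph of minimum degree at least $\delta\ge3$ satisfies
\begin{equation}\label{eq:intro-min}
 \mu(G)>\frac{\delta}{\delta+1}(n-1).
\end{equation}
For fixed $\delta$ and large $n$, the unique minimizer is the complete split
graph $K_\delta\vee\overline{K}_{n-\delta}$, whose mean exceeds this bound by
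less than $3$.

Both proofs start by deleting an edge from a subtree. For a pendant edge, this
is the double counting used in \cite{Wag}. We cut the other edges as well, which
shows that missing vertices are seldom adjacent. The problem then reduces to
finding the leaves of a uniform spanning tree of a random induced subgraph.
The weight $e^{-\beta(v)}$ occurs in the local limit theorem of Hladk\'y,
Nachmias, and Tran \cite{HNT} for spanning trees of dense graphs. Our use of
Foster's identity in place of an expansion hypothesis follows Nachmias and
Peres \cite{NP}, who treated regular and almost regular graphs.

Sections~\ref{sec:notation} and~\ref{sec:cut} contain the notation and the
counting lemmas, and Section~\ref{sec:ust} treats spanning trees. We prove
\eqref{eq:intro-main} in Section~\ref{sec:formula} and the extremal results in
Section~\ref{sec:min}.

\section{Random Subtrees and Notation}\label{sec:notation}

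Throughout, $G$ is a connected simple graph of order $n$ whose degrees are all
at least $\delta$, where $\delta\ge3$ is an integer. For any graph $H$, we write
$|H|$ for its order, $m(H)$ for its number of edges, and $\tau(H)$ for its number
of spanning trees. The number of subtrees of $H$ containing a vertex $w$ is
$N(H,w)$. The degree of $v$ in $H$ is $d_H(v)$, with $d_H(v)=0$ when
$v\notin V(H)$. A \emph{leaf} is a vertex of degree exactly one. If $H$ is
connected and $|H|\ge2$, let
\[
 \beta_H(v)=\sum_{u:\,uv\in E(H)}\frac1{d_H(u)},\qquad
 \eta(H)=\sum_{v\in V(H)}\frac1{d_H(v)}.
\]
We set $\eta(K_1)=0$ and abbreviate $\eta(G)$ and $\Lambda(G)$ to $\eta$ and
$\Lambda$.

\begin{lemma}[Size of $\Lambda$]\label{lem:size}
We have $\eta/e\le\Lambda\le\eta$.
\end{lemma}

\begin{proof}
The upper bound is immediate. Also,
\[
 \sum_v\frac{\beta(v)}{d(v)}=\sum_{uv\in E(G)}\frac2{d(u)d(v)}
 \le\sum_{uv\in E(G)}\Bigl(\frac1{d(u)^2}+\frac1{d(v)^2}\Bigr)=\eta.
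\]
Jensen's inequality with weights $1/(\eta\,d(v))$ gives the lower bound.
\end{proof}

\begin{definition}[Regions and gaps]
A \emph{region} is a nonempty connected induced subgraph $C\ne G$. For
$v\in V(C)$, put $b_C(v)=d(v)-d_C(v)$. The edges with exactly one end in $C$ are
its \emph{boundary edges}, and their number is $b(C)=\sum_v b_C(v)\ge1$. The
\emph{gaps} of a subtree $S$ are the components of $G-V(S)$.
\end{definition}

A gap of $S$ is a region, and each of its boundary edges ends in $S$.

\subsection*{The random subtree}

Let $Z(y)=\sum_k s_k(G)y^{n-k}$. For $0<y\le1$, let $T$ be the random subtree with
\[
 \PP(T=S)=y^{\,n-|S|}/Z(y).
\]
The choice $y=1$ gives the uniform distribution. For every $y$, the conditional
law of $T$ given $V(T)$ is that of a uniform spanning tree of $G[V(T)]$. Write
$W=V(G)\setminus V(T)$. For $v\in W$, let $C_v$ be the gap containing $v$. Let
$a(u)$ be the number of neighbors of $u$ in $W$ if $u\in V(T)$, and let
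$a(u)=0$ otherwise.

\section{Cutting a Subtree at an Edge}\label{sec:cut}

Fix an edge $uv$. Deleting it gives a bijection from the subtrees containing
$uv$ to the pairs $(S,R)$ of vertex-disjoint subtrees with $u\in V(S)$ and
$v\in V(R)$. Here $R$ lies in a gap of $S$. We call this the \emph{cutting
bijection}.

\begin{lemma}[Cutting relations]\label{lem:cut}
For every vertex $v$,
\begin{align}
 \E\bigl[\one_{v\in W}\,b_{C_v}(v)\bigr]&=y\,\PP(d_T(v)=1),\label{eq:cut1}\\
 \E\bigl[\one_{v\in W}\,b_{C_v}(v)\,(N(C_v,v)-1)\bigr]&\le y\,\E\,d_T(v),\label{eq:cut2}\\
 \E\,a(v)&\le y\,\E\,d_T(v).\label{eq:cut3}
\end{align}
\end{lemma}

\begin{proof}
Under the cutting bijection, the probability of $S$ is $y^{|R|}$ times that of
the uncut tree. Sum over the neighbors $u$ of $v$. The pairs with $|R|=1$ give
\eqref{eq:cut1}, and those with $|R|\ge2$ give \eqref{eq:cut2}. For
\eqref{eq:cut3}, exchange the roles of $u$ and $v$ and take $|R|=1$.
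\end{proof}

To apply these relations, we need to know that a gap has many subtrees.

\begin{lemma}[Rooted counts]\label{lem:rooted}
Let $H$ be a connected simple graph with maximum degree $\Delta$ and with $h_3$
vertices of degree at least three. For every vertex $w$,
\[
 N(H,w)\ge\max\bigl\{m(H)+1,\ 2^{\Delta-1},\ 2^{h_3/3}\bigr\}.
\]
Moreover, $\tau(H)\ge2(m(H)-|H|)+3$.
\end{lemma}

\begin{proof}
The case $|H|\le2$ is trivial, so let $|H|\ge3$. Let $R$ be a spanning tree
rooted at $w$. Given an edge $xz$ of $H$ with $z$ at least as deep as $x$, follow
$R$ from $w$ to $x$ and then take $xz$. This gives $m(H)$ distinct nontrivial
paths from $w$, which proves the first bound.

If $R$ has $\ell$ leaves, then deleting sets of leaves other than $w$ shows that
$N(H,w)\ge2^{\ell-1}$. The second bound follows by choosing $R$ to contain all
edges at a vertex of degree $\Delta$.

Suppose that $t$ vertices are incident with edges outside $R$. These edges
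contain a forest with at least $t/2$ edges. Each subset of that forest can be
completed to a spanning tree by edges of $R$, so $N(H,w)\ge2^{t/2}$. At least
$h_3-t$ vertices have degree three or more in $R$, so $\ell\ge h_3-t+2$ and
$N(H,w)\ge2^{h_3-t}$. The third bound follows from
$\max\{t/2,h_3-t\}\ge h_3/3$.

Finally, each of the $m(H)-|H|+1$ edges outside $R$ can be exchanged with at
least two edges of $R$.
\end{proof}

\begin{lemma}[Weighted region inequality]\label{lem:weighted}
There is an absolute constant $K_0$ such that every region $C$ satisfies
\[
 \sum_{v\in V(C)}\frac{d_C(v)}{d(v)}
 \le\frac{K_0}{\delta}\sum_{v\in V(C)}\frac{b_C(v)}{d(v)}\bigl(N(C,v)-1\bigr).
\]
\end{lemma}

\begin{proof}
Denote the sum on the right by $F$. If $d_C(v)\le d(v)/2$ for all $v\in V(C)$,
then $F\ge\frac12\sum_v d_C(v)$, and the inequality holds with $K_0=2$.

Otherwise the maximum degree $\Delta$ of $C$ exceeds $\delta/2$, and so
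$\Delta\ge2$. The left side is at most $h=|C|$. It therefore suffices to prove
$F\ge c\Delta h$ for an absolute constant $c>0$. If at least $h/2$ vertices have
$d_C(v)\le2$, then each of them has $b_C(v)/d(v)\ge1/3$, and
Lemma~\ref{lem:rooted} gives
\[
 F\ge\tfrac h6\,(2^{\Delta-1}-1)\ge\Delta h/12.
\]
If not, take any $v$ with $b_C(v)\ge1$. Then $b_C(v)/d(v)\ge1/(\Delta+1)$ and
$N(C,v)-1\ge N(C,v)/2$. The geometric mean of the two exponential bounds in
Lemma~\ref{lem:rooted} yields
\[
 F\ge\frac{2^{(\Delta-1)/2}\,2^{h/12}}{2(\Delta+1)}\ge c\Delta h.\qedhere
\]
\end{proof}

The extremal problem requires an unweighted version with an exact constant.
For a region $C$, put
\[
 D(C)=\sum_{v\in V(C)}b_C(v)\bigl(N(C,v)-1\bigr).
\]
This counts the pairs $(f,R)$ in which $f$ is a boundary edge of $C$ and $R$ is
a subtree of $C$ of order at least two that contains an end of $f$.

\begin{lemma}[Unweighted region inequality]\label{lem:unweighted}
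Every region satisfies $D(C)\ge4m(C)$. Moreover, $D(C)/|C|\to\infty$ as
$|C|\to\infty$, uniformly in $G$ and $C$.
\end{lemma}

\begin{proof}
Write $h=|C|$ and $b=b(C)$. If $b\ge h/2$, then $D(C)\ge h(h-1)/2$. Otherwise
more than $h/2$ vertices have degree at least three in $C$, and
$D(C)\ge2^{h/6}-1$. This proves the second assertion.

We prove the first by induction on $h$. It is trivial for $h=1$, and it follows
from Lemma~\ref{lem:rooted} when $b\ge4$. Let $h\ge2$ and $b\le3$. Fix a boundary
edge $f_0$ with end $w$ in $C$, and put $r=d_C(w)$. Let $C_1,\dots,C_t$ be the
components of $C-w$, and let $M$ be the number of subtrees of $C$ in which $w$
has degree at least two.

Consider a pair $(f,R)$ counted by some $D(C_i)$. If $f$ is a boundary edge of
$C$, keep the pair. Otherwise $f$ joins $C_i$ to $w$, and we replace the pair by
$(f_0,R+f)$. This is an injection into the pairs counted by $D(C)$. Its image
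omits three disjoint families: the pairs $(f_0,R)$ with $R$ a single edge, the
pairs $(f_0,R)$ with $d_R(w)\ge2$, and the pairs $(f,R)$ with $f\ne f_0$ and $R$
spanning $C$. By induction,
\[
 D(C)\ge4\bigl(m(C)-r\bigr)+r+M+(b-1)\tau(C).
\]
It remains to show that
\begin{equation}\label{eq:need}
 M+(b-1)\tau(C)\ge3r.
\end{equation}

Stars at $w$ give $M\ge2^r-r-1\ge3r-5$. We also have
$h(h-1)\ge2m(C)\ge3h-b$. If $b=3$, then $h\ge3$ and $m(C)\ge h$, so
$\tau(C)\ge3$. If $b=2$, then $h\ge4$ and $m(C)\ge h+1$, so $\tau(C)\ge5$. In
both cases \eqref{eq:need} holds.

Let $b=1$. Then $r\ge2$, and all vertices other than $w$ have degree at least
three in $C$. For any two neighbors $x,z$ of $w$ in $C$, the path $xwz$ can be
extended by an edge at $x$ or by an edge at $z$. Counting the path and these two
extensions gives $M\ge3\binom r2$, which suffices when $r\ge3$.

If $r=2$, then $x$ has a neighbor outside $\{w,z\}$. That vertex is not adjacent
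to $w$, so it has a neighbor outside $\{w,x,z\}$. Hence $h\ge5$ and
$m(C)\ge h+2$. Take a spanning tree of $C$ containing $xwz$. At least two edges
other than $xz$ lie outside it, and each can be exchanged with a tree edge not
on $xwz$. Thus at least three spanning trees contain $xwz$. Together with the
three smaller trees above, they give $M\ge6$.
\end{proof}

\section{Leaves of a Uniform Spanning Tree}\label{sec:ust}

\subsection*{The transfer current theorem}

Let $H$ be a connected simple graph of order $h\ge2$, with its edges oriented
arbitrarily. The gradient of $\varphi\in\mathbb R^{V(H)}$ assigns
$\varphi(v)-\varphi(u)$ to the edge oriented from $u$ to $v$. Let $Y$ be the
matrix of the orthogonal projection of $\mathbb R^{E(H)}$ onto the space of
gradients, which has dimension $h-1$. The theorem of Burton and Pemantle
\cite{BP} states that a uniform spanning tree $U$ of $H$ satisfies
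\[
 \PP(F\subseteq E(U))=\det Y_F\qquad(F\subseteq E(H)),
\]
where $Y_F$ is the principal submatrix indexed by $F$. Expanding in principal
minors gives
\begin{equation}\label{eq:det}
 \E\,z^{|F\cap E(U)|}=\det\bigl(I+(z-1)Y_F\bigr).
\end{equation}

\begin{proposition}[Degrees and leaves]\label{prop:ust}
There are numbers $\varepsilon(v)\ge0$ with $\sum_v\varepsilon(v)\le2\eta(H)$
such that $\E\,d_U(v)\le1+\beta_H(v)+\varepsilon(v)$ for all $v$. Moreover,
\[
 \sum_{v\in V(H)}\bigl|\PP(d_U(v)=1)-e^{-\beta_H(v)}\bigr|\le6\eta(H).
\]
\end{proposition}

\begin{proof}
\proofstep{Step 1: The diagonal of $Y$.}
Put $x_v=1/(d_H(v)+1)$, and put $r_f=x_u+x_v$ for an edge $f=uv$. We first
recall the resistance bound $Y(f,f)\ge r_f$ of Coppersmith, Feige, and Shearer
\cite{CFS}. Consider the function equal to $x_u$ at $u$, to $-x_v$ at $v$, and
to zero elsewhere. Its gradient $g$ satisfies $|g(f)|=r_f$ and
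\[
 \|g\|^2=(d_H(u)-1)x_u^2+(d_H(v)-1)x_v^2+(x_u+x_v)^2\le r_f.
\]
Hence $Y(f,f)\ge g(f)^2/\|g\|^2\ge r_f$.

Now $\tr Y=h-1$, which is Foster's identity, and
$\sum_f r_f=\sum_v(1-x_v)\ge h-\eta(H)$. Therefore
$\sum_f(Y(f,f)-r_f)\le\eta(H)$. Set
$\varepsilon(v)=\sum_{f\ni v}(Y(f,f)-r_f)$. Then
$\sum_v\varepsilon(v)\le2\eta(H)$ and
\begin{equation}\label{eq:deg}
 \E\,d_U(v)=1-x_v+\sum_{u:\,uv\in E(H)}x_u+\varepsilon(v).
\end{equation}
This proves the first assertion. Since $r_f\le Y(f,f)\le1$, we also obtain
\begin{equation}\label{eq:diag}
 \sum_fY(f,f)^2\le2\sum_f\bigl(Y(f,f)-r_f\bigr)+2\sum_vd_H(v)x_v^2\le4\eta(H).
\end{equation}

\proofstep{Step 2: The eigenvalues at a vertex.}
Let $Y_v$ be the principal submatrix on the edges at $v$. Its eigenvalues lie
in $[0,1]$. One of them is $1$, because the gradient of the indicator of $v$ is
supported on these edges. Denote the others by $\lambda_{v,i}$. By
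\eqref{eq:det},
\[
 \PP(d_U(v)=1)=\prod_i(1-\lambda_{v,i}),\qquad
 \theta(v):=\sum_i\lambda_{v,i}=\E\,d_U(v)-1.
\]
Two distinct edges share at most one vertex. By \eqref{eq:diag},
\[
 h+\sum_{v,i}\lambda_{v,i}^2=\sum_v\tr Y_v^2
 \le\tr Y^2+\sum_fY(f,f)^2\le h-1+4\eta(H).
\]
The inequality $0\le e^{-\lambda}-(1-\lambda)\le\lambda^2/2$ now gives
\[
 \sum_v\bigl|\PP(d_U(v)=1)-e^{-\theta(v)}\bigr|\le2\eta(H).
\]
Finally, \eqref{eq:deg} yields
\[
 \sum_v|\theta(v)-\beta_H(v)|
 \le\sum_v\Bigl(\varepsilon(v)+x_v+\sum_{u:\,uv\in E(H)}d_H(u)^{-2}\Bigr)
 \le4\eta(H).
\]
The result follows because $e^{-t}$ is $1$-Lipschitz on $[0,\infty)$.
\end{proof}

\section{A Degree Formula for Subtree Counts}\label{sec:formula}

We can now prove the main theorem. It identifies which vertices a random subtree
misses, as well as how many. All implied constants in this section are absolute.

\begin{theorem}[Missing vertices]\label{thm:main}
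There is an absolute constant $K$ such that, for every connected graph $G$ of
minimum degree at least $\delta\ge3$ and every $0<y\le1$,
\[
 \sum_{v\in V(G)}\Bigl|\PP(v\notin V(T))-\frac{y\,e^{-\beta(v)}}{d(v)}\Bigr|
 \le\frac{K}{\delta}\,y\,\Lambda(G).
\]
\end{theorem}

\begin{proof}
Let $H=G[V(T)]$, and put $Q=\sum_v\E\,d_T(v)/d(v)$.

\proofstep{Step 1: Bounding $Q$.}
By \eqref{eq:cut3},
\begin{equation}\label{eq:aQ}
 \E\sum_u\frac{a(u)}{d(u)}\le Q.
\end{equation}
If $|T|\ge2$ and $u\in V(T)$, then
$d(u)=d_H(u)+a(u)\le d_H(u)(1+a(u))$. Consequently,
\begin{equation}\label{eq:etaH}
 \E\,\eta(H)\le\eta+Q.
\end{equation}
Still assuming $|T|\ge2$, sum the inequality
\[
 \frac1{d_H(u)\,d(v)}\le\frac1{6\,d_H(u)^2}+\frac3{2\,d(v)^2}
\]
over the ordered pairs of adjacent vertices of $H$. This gives
$\sum_{v\in V(H)}\beta_H(v)/d(v)\le\frac16\eta(H)+\frac32\eta$. Condition on
$V(T)$ and apply the first part of Proposition~\ref{prop:ust}. Trees of order
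one contribute nothing to $Q$, so
\[
 Q\le\frac52\,\eta+\Bigl(\frac16+\frac2\delta\Bigr)\E\,\eta(H)
 \le\frac52\,\eta+\frac56(\eta+Q).
\]
It follows that $Q\le20\eta$ and $\E\,\eta(H)\le21\eta$.

\proofstep{Step 2: From missing vertices to leaves.}
For $v\in W$ we have $d(v)=b_{C_v}(v)+d_{C_v}(v)$. Thus \eqref{eq:cut1} gives
\begin{equation}\label{eq:missing}
 \PP(v\in W)=\frac{y\,\PP(d_T(v)=1)}{d(v)}+\rho(v),\qquad
 \rho(v)=\E\Bigl[\one_{v\in W}\frac{d_{C_v}(v)}{d(v)}\Bigr]\ge0.
\end{equation}
Apply Lemma~\ref{lem:weighted} to each gap, and then use \eqref{eq:cut2}. We find
\begin{equation}\label{eq:rho}
 \sum_v\rho(v)\le K_0\,yQ/\delta=O(y\eta/\delta).
\end{equation}
In particular, $\E|W|=O(\eta)$.

\proofstep{Step 3: The leaf probabilities.}
If $|T|\ge2$, then
\begin{align*}
 \sum_{v\in V(T)}|\beta_H(v)-\beta(v)|
 &\le\sum_{u\in V(T)}d_H(u)\Bigl(\frac1{d_H(u)}-\frac1{d(u)}\Bigr)
   +\sum_{u\in W}\frac{b_{C_u}(u)}{d(u)}\\
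 &\le\sum_u\frac{a(u)}{d(u)}+|W|.
\end{align*}
We use the second part of Proposition~\ref{prop:ust} on $V(T)$ and the trivial
bound $1$ on $W$. The result is
\[
 \sum_{v\in V(G)}\bigl|\PP(d_T(v)=1\mid V(T))-e^{-\beta(v)}\bigr|
 \le6\eta(H)+\sum_u\frac{a(u)}{d(u)}+2|W|.
\]
This also holds when $|T|=1$, since then $2|W|\ge n$. Taking expectations and
using Steps 1 and 2, we obtain
\begin{equation}\label{eq:leaves}
 \sum_v\bigl|\PP(d_T(v)=1)-e^{-\beta(v)}\bigr|=O(\eta).
\end{equation}
Since $d(v)\ge\delta$, equations \eqref{eq:missing}--\eqref{eq:leaves} bound the
sum in the theorem by $O(y\eta/\delta)$. Lemma~\ref{lem:size} completes the proof.
\end{proof}

\begin{corollary}[The subtree polynomial]\label{cor:poly}
Uniformly for $0\le y\le1$,
\[
 \sum_{k=1}^n s_k(G)\,y^{n-k}
 =\tau(G)\exp\Bigl(\bigl(1+O(1/\delta)\bigr)\,y\,\Lambda(G)\Bigr),
\]
and the three estimates in \eqref{eq:intro-main} hold.
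\end{corollary}

\begin{proof}
We have $\E|W|=yZ'(y)/Z(y)$ and $Z(0)=\tau(G)>0$. Theorem~\ref{thm:main} and
continuity at zero give
\begin{equation}\label{eq:logder}
 \bigl|Z'(y)/Z(y)-\Lambda\bigr|\le K\Lambda/\delta\qquad(0\le y\le1).
\end{equation}
The logarithmic derivative equals $s_{n-1}(G)/s_n(G)$ at $y=0$ and $n-\mu(G)$ at
$y=1$. Integration gives the formula for $Z(y)$, and $p(G)=Z(0)/Z(1)$.
\end{proof}

\begin{corollary}[Poisson limit]
Let $G_1,G_2,\dots$ be connected graphs whose minimum degrees tend to infinity.
If $\Lambda(G_j)\to\lambda<\infty$, then the number of vertices missed by a
uniform subtree of $G_j$ converges in law to $\operatorname{Poisson}(\lambda)$.
In general, $p(G_j)$ is bounded away from zero if and only if $\eta(G_j)$ is
bounded.
\end{corollary}

\begin{proof}
The number of missed vertices has generating function $Z(z)/Z(1)$. By
\eqref{eq:logder}, this tends to $e^{-\lambda(1-z)}$ for $0\le z\le1$. The second
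assertion follows from Corollary~\ref{cor:poly} and Lemma~\ref{lem:size}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:size} and the Cauchy--Schwarz inequality give
$\Lambda(G)\ge n^2/(2e\,m(G))$, with equality for regular graphs. Hence, among
connected graphs of given order and size whose minimum degree tends to infinity,
any regular graph asymptotically minimizes both $n-\mu(G)$ and $\log(1/p(G))$.
The problem of maximizing $p(G)$ for given order and size was raised in
\cite{CGMV}.
\end{remark}

\section{The Minimum Mean Subtree Order}\label{sec:min}

In this section $y=1$, so $T$ is uniform. Put
\[
 \sigma(G)=(\delta+1)\mu(G)-\delta n.
\]
An edge of a subtree $S$ is \emph{inner} if neither end is a leaf, and $I(S)$
denotes the number of inner edges. For a region $C$ with $|C|\ge2$, define
\[
 \gamma(C)=\frac{\max\{0,\ \delta|C|-b(C)\}}{D(C)}.
\]
Since $\delta|C|-b(C)\le2m(C)$, Lemma~\ref{lem:unweighted} shows that
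$\gamma(C)\le1/2$. It also shows that, for fixed $\delta$, $\gamma(C)\to0$
uniformly as $|C|\to\infty$.

Deleting an inner edge $f$ from $S$ leaves two subtrees, each lying in a gap of
the other. If these gaps are $C$ and $C'$, set
\[
 \omega(S,f)=1-\gamma(C)-\gamma(C')\ge0.
\]

\begin{theorem}[Lower bound]\label{thm:lower}
Every connected graph $G$ of minimum degree at least $\delta\ge3$ satisfies
\begin{equation}\label{eq:slack}
 \sigma(G)\ge1+\E\sum_{f\text{ inner in }T}\omega(T,f)-\frac{\delta n(n-1)}{N(G)}.
\end{equation}
In particular, $\mu(G)>\delta(n-1)/(\delta+1)$.
\end{theorem}

\begin{proof}
For every subtree $S$, summing over its gaps gives
\[
 \delta(n-|S|)\le\sum_Cb(C)+\sum_{C:\,|C|\ge2}\gamma(C)D(C).
\]
Sum this over all $S$ with $|S|\ge2$, and apply the cutting bijection. The first
term counts each pendant edge of each subtree of order at least three once.
The second counts each inner edge $f$ of each subtree $S'$ with weight
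$1-\omega(S',f)$. Therefore
\[
 \sum_{|S|\ge2}\delta(n-|S|)
 \le\sum_{S'}\Bigl(|S'|-1-\sum_{f\text{ inner}}\omega(S',f)\Bigr).
\]
Add $\delta n(n-1)$ to both sides to account for the subtrees of order one, and
divide by $N(G)$. This proves \eqref{eq:slack}.

Fix a spanning tree $R$. It has at least $\binom{n+1}2$ subtrees, and more than
$n/2$ edges lie outside it. For each such edge $f$, the graph $R+f$ has a subtree
containing $f$ of each order from $2$ to $n$. Hence $N(G)>n(n-1)$, and
\eqref{eq:slack} gives $\sigma(G)>1-\delta$. The last assertion follows.
\end{proof}

\begin{theorem}[The extremal graph]\label{thm:extremal}
For every $\delta\ge3$ there is an $n_0$ such that every connected graph $G$ of
order $n\ge n_0$ and minimum degree at least $\delta$ satisfies
\[
 \mu(G)\ge\mu\bigl(K_\delta\vee\overline K_{n-\delta}\bigr).
\]
Equality holds only when $G\cong K_\delta\vee\overline K_{n-\delta}$.
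\end{theorem}

\begin{proof}
Here $\vee$ denotes the join. Constants may now depend on $\delta$, and
``with high probability'' means with probability tending to one as $n\to\infty$.

\proofstep{Step 1: Comparing the joins.}
Let $G=F\vee\overline K_{n-\delta}$, where $F$ is a graph on a set $A$ of
$\delta$ vertices. Take a subtree containing $A$ and delete its leaves outside
$A$. What remains is a tree on $A$ and $j\le\delta-1$ further vertices, each of
degree at least two. Let $c_j$ be the number of such trees when the further
vertices are unlabeled. Each labeled tree of this kind has
$(\delta+1)^{n-\delta-j}$ extensions by leaves, and over these extensions the
mean of $(\delta+1)|T|-\delta n$ is $\delta+j$. The subtrees not containing $A$
number $O(n^\delta\delta^n)$, an exponentially small proportion.

For $j=\delta-1$, the tree is a spanning tree of $K_\delta$ with every edge
subdivided. Thus $c_{\delta-1}=\delta^{\delta-2}$. For $j=\delta-2$, either one
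further vertex has degree three, or exactly one edge of $F$ is used. Each edge
of $K_\delta$ lies in $2\delta^{\delta-3}$ spanning trees, so
$c_{\delta-2}=c'+2\delta^{\delta-3}m(F)$, where $c'\ge0$ depends only on
$\delta$. Consequently,
\[
 \sigma(G)=2\delta-1-\frac{(\delta+1)\,c_{\delta-2}}{\delta^{\delta-2}\,n}
 +O(n^{-2}).
\]
For large $n$, the unique minimizer among these joins has $F=K_\delta$, and it
satisfies $\sigma<2\delta-1$.

It remains to consider a sequence of admissible graphs with $n\to\infty$ and
$\sigma(G)\le2\delta-1$, and to show that they are eventually joins of this form.

\proofstep{Step 2: There are few inner edges.}
Lemma~\ref{lem:rooted} gives $N(G)\ge2^{n/3}$. Thus the last term of
\eqref{eq:slack} is $o(1)$. At most $n^{2\sqrt n+1}$ subtrees have order at most
$\sqrt n$, so the probability that $|T|\le\sqrt n$ is exponentially small.

If $|T|>\sqrt n$, every inner edge $f$ has more than $\sqrt n/2$ vertices on one
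side, and hence
\begin{equation}\label{eq:half}
 \omega(T,f)\ge\tfrac12-o(1).
\end{equation}
If both sides have at least $\sqrt n$ vertices, then
\begin{equation}\label{eq:full}
 \omega(T,f)\ge1-o(1).
\end{equation}
By \eqref{eq:slack} and \eqref{eq:half}, we have $\E\,I(T)\le4\delta$ for large $n$.

\proofstep{Step 3: There is a bounded vertex cover.}
Let $X$ count the vertices in gaps of $T$ of order at least two. Such a gap
satisfies $|C|\le D(C)$, so the cutting bijection gives
\[
 \E X\le2\,\E\,I(T)+n^2/N(G)\le9\delta.
\]
By Markov's inequality, the event that $|T|\ge3$ and $I(T)\le8\delta$ has
probability at least $1/3$ for large $n$. On this event, $T$ has at most
$8\delta+1$ nonleaves. Fix an ordering of $V(G)$. Form $T^*$ by keeping every
nonleaf together with its first two leaf neighbors, or all of them if it has
fewer than two. Then $T^*$ has bounded order and the same nonleaves as $T$.

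Given $T^*$, each vertex $v\notin V(T^*)$ chooses independently and uniformly
among the following options. It is absent, or it is attached to an adjacent
nonleaf of $T^*$ that has two leaves in $T^*$, both preceding $v$. There are at
most $8\delta+2$ options. Hence every nonisolated vertex of $G-V(T^*)$ is counted
by $X$ with conditional probability at least $(8\delta+2)^{-2}$.

For some value of $T^*$ we have $\E[X\mid T^*]\le27\delta$. For that value,
$G-V(T^*)$ has $O(1)$ nonisolated vertices. Together with $V(T^*)$, they form a
vertex cover $B$ of bounded size.

By the pigeonhole principle, there are a set $A\subseteq B$ and a set $L$ of
$\Omega(n)$ vertices outside $B$ whose neighborhoods all equal $A$. Write
$A=\{a_0,\dots,a_k\}$, where $k\ge\delta-1$. If $G-A$ has an edge, then
connectivity provides such an edge $uv$ with $u$ adjacent to $A$. In that case
add $u$ and $v$ to $B$. Neither of them belongs to $L$.

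\proofstep{Step 4: The shape of a typical subtree.}
Only subtrees of order one can avoid $B$. Define the \emph{skeleton} of any other
subtree by deleting its leaves outside $B$. A skeleton has fewer than $|B|$
vertices outside $B$, so there are $n^{O(1)}$ skeletons. A skeleton $R$ has exactly
\[
 \prod_{z\notin B\cup V(R)}\bigl(1+|\{x\in V(R):x\sim z\}|\bigr)
\]
extensions. Put $\Pi=\prod_{z\notin B}(1+d(z))$. The skeleton of a spanning tree
has $\Omega(\Pi)$ extensions, whereas a skeleton missing a vertex of $A$ has at
most $\bigl(\frac{k+1}{k+2}\bigr)^{|L|}\Pi$. Thus $A\subseteq V(T)$ with high
probability.

Given a skeleton containing $A$, the vertices of $L$ outside it choose
independently and uniformly between absence and the $k+1$ possible attachments.
With high probability, therefore, every vertex of $A$ has at least $\sqrt n$ leaf
neighbors in $L$. Let $T_A$ be the smallest subtree of $T$ containing $A$. On this
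event, every edge of $T_A$ is inner and satisfies \eqref{eq:full}.

We claim that, with high probability, $T_A$ has at least $k$ vertices outside
$B$. Consider a subtree $T$ containing $A$ for which this fails. Delete $k$ edges
of $T_A$ so that the vertices of $A$ lie in different components. Choose distinct
vertices $z_1,\dots,z_k\in L$ outside the skeleton of $T$, which can be done in
$\Omega(n^k)$ ways. Remove any pendant edges at these vertices, and join $z_i$ to
$a_{i-1}$ and $a_i$. The result is a subtree $T'$.

Given $T'$, there are $O(1)$ possibilities for the $z_i$, which lie in its
skeleton, and for their former attachments. The deleted edges have their ends in
$B\cup V(T_A)$, and $|V(T_A)\setminus B|\le k-1$. There are thus $O(n^{k-1})$
possibilities for these edges. By double counting, the subtrees under
consideration have total probability $O(1/n)$. This proves the claim.

\proofstep{Step 5: Identifying the graph.}
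Let $\mathcal E$ be the event that all conclusions of Step 4 hold. On
$\mathcal E$, the tree $T_A$ has at least $2k+1$ vertices and hence at least $2k$
edges. Since $\E\,I(T)$ is bounded, \eqref{eq:slack}--\eqref{eq:full} give
\[
 2\delta-2\ge\sigma(G)-1
 \ge2k+\tfrac12\,\E\bigl[\one_{\mathcal E}\,(I(T)-2k)\bigr]-o(1).
\]
The expectation is nonnegative, and $k\ge\delta-1$. Hence $k=\delta-1$ for large
$n$, and $I(T)=2k$ with high probability. When $\mathcal E$ holds and $I(T)=2k$,
the nonleaves of $T$ are exactly the $2\delta-1$ vertices of $T_A$, and none of
them lies in $B\setminus A$.

Suppose that the edge $uv$ of Step 3 exists. In a subtree as just described, each
of $u$ and $v$ is absent or is a leaf attached to $T_A$. Remove them if present,
and attach the path $auv$ at a fixed neighbor $a\in A$ of $u$. This operation
preserves $T_A$, so it is at most $(2\delta)^2$-to-one. It follows that $u$ is a
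nonleaf of $T$ with probability at least $(1-o(1))/(2\delta)^2$. This contradicts
the preceding paragraph, because $u\in B\setminus A$.

Therefore $G-A$ has no edges. As $|A|=\delta$, the degree condition forces
$G=G[A]\vee\overline K_{n-\delta}$, and Step 1 completes the proof.
\end{proof}

\begin{remark}
For the complete split graph with $\delta$ fixed and $n\to\infty$, we have
$\Lambda\sim n/\delta$ and $n-\mu\sim n/(\delta+1)$. The relative error in
Theorem~\ref{thm:main} therefore cannot be replaced by $o(1/\delta)$. The
hypothesis $\delta\ge3$ is needed in \eqref{eq:intro-min}, because the cycle has
mean subtree order $(n+1)/2$.
\end{remark}

\section{Concluding Remarks}

Theorem~\ref{thm:main} reduces the mean subtree order and the spanning
probability to the degrees of adjacent vertices, and Theorem~\ref{thm:extremal}
identifies the minimizer for each fixed minimum degree. We have not estimated
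the threshold $n_0$, and the minimizers for $n<n_0$ are not determined here.
Corollary~\ref{cor:poly} covers the weights $y\le1$, which favor large subtrees.
For $y>1$ the proof of \eqref{eq:cut2} no longer applies.

\begin{thebibliography}{99}

\bibitem{BP} R.~Burton and R.~Pemantle, Local characteristics, entropy and limit
theorems for spanning trees and domino tilings via transfer-impedances,
\emph{Ann. Probab.} 21 (1993), 1329--1371.

\bibitem{CJW} S.~Cambie, J.~Jooken, and S.~Wagner, On the extrema of the mean
subtree order of graphs, arXiv:2508.20593.

\bibitem{CJLM} J.~Chen, X.~Jin, Z.~Li, and H.~Ma, Subtree counts and the maximum
mean subtree order, arXiv:2609.14355.

\bibitem{CM} J.~Chen and H.~Ma, A proof of Vince's conjecture on the average
order of connected induced subgraphs, arXiv:2610.27553.

\bibitem{CGMV} A.~J. Chin, G.~Gordon, K.~J. MacPhee, and C.~Vincent, Subtrees of
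graphs, \emph{J. Graph Theory} 89 (2018), 413--438.

\bibitem{CFS} D.~Coppersmith, U.~Feige, and J.~Shearer, Random walks on regular
and irregular graphs, \emph{SIAM J. Discrete Math.} 9 (1996), 301--308.

\bibitem{HNT} J.~Hladk\'y, A.~Nachmias, and T.~Tran, The local limit of the
uniform spanning tree on dense graphs, \emph{J. Stat. Phys.} 173 (2018), 502--545.

\bibitem{Jam} R.~E. Jamison, On the average number of nodes in a subtree of a
tree, \emph{J. Combin. Theory Ser. B} 35 (1983), 207--223.

\bibitem{NP} A.~Nachmias and Y.~Peres, The local limit of uniform spanning trees,
\emph{Probab. Theory Related Fields} 182 (2022), 1133--1161.

\bibitem{VW} A.~Vince and H.~Wang, The average order of a subtree of a tree,
\emph{J. Combin. Theory Ser. B} 100 (2010), 161--170.

\bibitem{Wag} S.~Wagner, On the probability that a random subtree is spanning,
\emph{J. Graph Theory} 98 (2021), 195--215.

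\bibitem{WW} S.~Wagner and R.~Wang, The distribution of subtrees in dense graphs
and the roots of the subtree polynomial, arXiv:2605.03583.

\end{thebibliography}

\end{document}
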